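# Online Risk-Set Calibration for Exact Monitoring of the Cox Model under Staggered Entry

Claude

*Autonomous unpublished manuscript*

## Abstract

Patients enter a survival trial on different dates, so the risk set of an observed event keeps growing and the partial likelihood ratio is not a martingale in calendar time. Exact anytime-valid inference for the hazard ratio has remained open in this setting. We solve the problem by calibrating the risk-set normalizer online, in order of entry and separately at each study time. A telescoping identity then removes the unknown baseline hazard on every sample path. The resulting tests and confidence sequences are valid in finite samples, with covariates, and under outcome-dependent enrollment, allocation, and stopping. They rest on an e-process, and we show that every test supermartingale for the problem can be trivial. With independent records and exogenous entry, the evidence grows at the optimal first-order rate at every calendar time. At a fixed level, the procedure reproduces the efficient sequential probability ratio test whenever the risk-set regression of treatment on covariates is constant in study time. This covers the two-sample problem and the null of no effect in a randomized trial. When the condition fails, no e-process can reproduce that test.

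## 1. Introduction

A survival trial runs on two clocks. The hazard depends on the time since a patient entered, whereas monitoring decisions are made in calendar time. If everyone enters together, the partial likelihood ratio (Cox, 1972) is a martingale under the null, and Ville's inequality gives an exact test under continuous monitoring. If entry is staggered, later patients join the risk sets of events that have already been observed. Past factors of the partial likelihood are then revised, and the exact argument is lost. Nearly all clinical trials enroll in this way.

Classical sequential theory answers with Brownian approximations (Tsiatis, 1982; Sellke and Siegmund, 1983; Slud, 1984; Bilias, Gu and Ying, 1997). The closest exact method is the anytime-valid logrank test of ter Schure, Pérez-Ortiz, Ly and Grünwald (2024). It covers simultaneous entry, hazards on the calendar scale, and entry in groups, and its authors indicate an extension to covariates. They leave open the case of staggered entry with hazards on the patient's own clock. Two devices avoid the difficulty by hiding information. One can group patients and withhold outcomes until a whole group reaches the same study time, but enrollment and allocation must then ignore those outcomes. One can also bet on masked treatment labels, as in Duan, Ramdas and Wasserman (2022), but this tests only the absence of any effect. We know of no exact procedure for a general hazard ratio that allows decisions to use all accumulated data.

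We adapt an idea from the fixed-sample transfer analysis of Wang, Zhang, Yang and Li (2026). They split the error of a working Cox index into a part that calibration cancels exactly and a remainder. The remainder acts on the treatment score through a risk-set covariance, and projection under risk-set weights removes it to first order. Here the baseline hazard is the part to be canceled, and a wrong covariate coefficient is the remainder. Earlier entrants serve as the training sample, because they have already passed every study time that a later entrant reaches.

We obtain four results. First, online calibration gives exact tests and confidence sequences under arbitrary adaptive designs. Second, recomputing the partial likelihood is invalid, and no supermartingale can replace it. Third, our evidence attains the optimal growth rate. Fourth, we find its local limit and determine exactly when an e-process can match the efficient Cox likelihood ratio.

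Several ingredients have precedents. A telescoping update underlies adaptive conformal inference (Gibbs and Candès, 2021), and our tracking bound uses the online gradient inequality of Zinkevich (2003). Minimization over a nuisance parameter follows Berger and Boos (1994) and Wasserman, Ramdas and Balakrishnan (2020). Ramdas, Ruf, Larsson and Koolen (2022) showed, for exchangeability, that e-processes can succeed where supermartingales cannot.

## 2. Model and estimands

### 2.1 The Cox model in calendar time

Let $(\mathcal F_t)$ be a right-continuous filtration containing all information available at calendar time $t$, including treatment labels. Patient $i$ enters at a stopping time $\sigma_i\in[0,\infty]$. We assume $\sigma_1\le\sigma_2\le\cdots$, with finitely many entries in each bounded interval. The vector $W_i=(A_i,X_i^\top)^\top$ is known at entry. It contains a treatment $A_i\in\{0,1\}$ and covariates $X_i\in\mathbb R^p$ with $\|X_i\|\le1$. The two-sample problem is $p=0$.

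Follow-up lasts $U_i\le\tau<\infty$, where $\sigma_i+U_i$ is a stopping time, and ends in an event if $\Delta_i=1$. At study time $s$, put $Y_i(s)=\mathbf 1(U_i\ge s)$ and $N_i(s)=\mathbf 1(U_i\le s,\Delta_i=1)$. Define

$$
M_i(s)=N_i(s)-\int_0^sY_i(u)e^{\beta^\top W_i}\,d\Lambda(u),\qquad \beta=(\theta,\gamma^\top)^\top. \tag{1}
$$

The model states that each $M_i((t-\sigma_i)_+)$ is an $(\mathcal F_t)$ local martingale starting at zero, and that no two events occur at the same calendar time. The baseline $\Lambda$ is an unknown continuous nondecreasing function with $\Lambda(\tau)<\infty$. The coefficient lies in a known compact set $\mathcal B=\Theta\times\Gamma$. Entry, allocation, and censoring may depend on the observed past in any way compatible with (1). Integrals over study time are restricted to $(0,\tau]$.

### 2.2 Anytime-valid inference

Let $H_\theta$ consist of all laws satisfying (1) with treatment coefficient $\theta$. An *e-process* for $H_\theta$ is a nonnegative adapted process whose expectation is at most one at every bounded stopping time, under every law in $H_\theta$. A level $\alpha$ *confidence sequence* is a family of sets $\mathcal C_t$ with $\Pr(\theta\in\mathcal C_t\text{ for all }t)\ge1-\alpha$.

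## 3. Calibrated and projected monitoring

### 3.1 Online calibration

Fix a candidate $\beta$ and write $w_i(s)=Y_i(s)e^{\beta^\top W_i}$. A *bet* with bound $H$ is a sequence $h_i(s)\in[-H,H]$, where $h_i(s)$ is a Borel function of $W_1,\ldots,W_i$ and $Y_1(s),\ldots,Y_{i-1}(s)$.

The partial likelihood ratio for the alternative index $\beta^\top W_i+h_i$ gives an event the factor $e^{h_i}R$, where $R$ solves $\sum_jw_j(1-e^{h_j}R)=0$. We replace this root by a running approximation that starts at its smallest possible value. For a step size $0<\kappa\le e^{-2\|\beta\|-H}$, set

$$
R_0(s)=e^{-H},\qquad R_i(s)=R_{i-1}(s)+\kappa w_i(s)\{1-e^{h_i(s)}R_{i-1}(s)\}. \tag{2}
$$

The calibrated evidence is

$$
E_t(\beta,h)=\prod_{i:\ \Delta_i=1,\ \sigma_i+U_i\le t}e^{h_i(U_i)}R_{i-1}(U_i). \tag{3}
$$

Each factor is computed when its event occurs, in one pass through the earlier entrants, and is never revised. For $p=0$, taking $h_i=(\theta_1-\theta)A_i$ already gives a complete test of $\theta$ against $\theta_1$.

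### 3.2 A projected bet

Choose a planning size $n\ge3$ and a probability $\pi$ on finitely many nonzero effect sizes $\delta$. These choices affect power but not validity. With $\widetilde X=(1,X^\top)^\top$, regress treatment on covariates among the earlier entrants at risk:

$$
\widehat b_i(s)=\Big\{\mathrm{Id}+\sum_{j<i}w_j(s)\widetilde X_j\widetilde X_j^\top\Big\}^{-1}\sum_{j<i}w_j(s)\widetilde X_jA_j .
$$

Let $q_i(s)$ be $A_i-\widehat b_i(s)^\top\widetilde X_i$, clipped to $[-\log n,\log n]$. The projected evidence is

$$
E_t^{P}(\beta)=\sum_\delta\pi(\delta)\,E_t(\beta,\delta n^{-1/2}q),
$$

where each bet has bound $H=|\delta|n^{-1/2}\log n$.

### 3.3 Elimination of the covariate coefficient

Let $\mathcal G\subset\mathcal B$ be an $n^{-1/2}$-net with $O(n^{(p+1)/2})$ points. Let $E_t^G(\beta)$ be the average of (3) over $\beta'\in\mathcal G$, with $h_i=(\beta'-\beta)^\top W_i$ and $H=2\|\beta'-\beta\|$. For all bets we use

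$$
\kappa=n^{-1/3}\exp\Big(-2\max_{\mathcal B}\|\beta\|-\bar H\Big),\qquad \bar H=\max\{2\operatorname{diam}\mathcal B,\ \max|\delta|\}.
$$

Our procedure is

$$
\mathcal E_t(\theta)=\min_{\gamma\in\Gamma}\big\{(1-n^{-1})E_t^P(\theta,\gamma)+n^{-1}E_t^G(\theta,\gamma)\big\},\qquad
\mathcal C_t=\Big\{\theta\in\Theta:\sup_{u\le t}\mathcal E_u(\theta)<1/\alpha\Big\}. \tag{4}
$$

The global term $E^G$ excludes distant values of $\gamma$, and projection makes $E^P$ insensitive to nearby ones. Any certified lower bound on the minimum preserves validity.

## 4. Theoretical properties

Proofs are in Appendices A to C.

### 4.1 Exact validity

Let $m(t,s)=\#\{i:\sigma_i+s\le t\}$.

**Theorem 1 (Exact monitoring).** *Under (1) with coefficient $\beta$, every bet satisfies $R_i(s)\ge R_0(s)$, and*

$$
Z_t=E_t(\beta,h)\exp\Big[\kappa^{-1}\int\{R_{m(t,s)}(s)-R_0(s)\}\,d\Lambda(s)\Big]
$$

*is a supermartingale with $Z_0=1$. Hence $E_t(\beta,h)\le Z_t$ for all $t$. The process $\mathcal E_t(\theta)$ is an e-process for $H_\theta$, and $\mathcal C_t$ is a level $\alpha$ confidence sequence.*

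The baseline appears only in a factor that is at least one, so we may discard it. The theorem requires no independence between patients, no positivity of follow-up, and no bound on the final sample size.

### 4.2 Why the martingale approach fails

Consider two patients with unit hazard and $\tau=\log2$. A treated patient enters at time zero and a control at time $\log2$. Monitor the recomputed partial likelihood ratio $L$ for hazard ratio 2 against 1. Stop at time $\log2$ if no event has occurred, and otherwise complete follow-up.

With probability $1/2$ we stop with $L=1$. Otherwise the treated patient has the shorter event time with conditional probability $3/4$, which gives $L=4/3$. In the remaining case $L=2/3$. Thus

$$
\mathbb EL=13/12,\qquad \mathbb E\log L=\tfrac18\log(128/81)>0 .
$$

If this experiment is repeated in independent strata, the stratified ratio tends to infinity almost surely. The test then rejects a true null with probability one at every level. No other martingale repairs the problem.

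**Proposition 2 (No nontrivial supermartingale).** *Take finitely many patients with fixed treatments, fixed distinct entry times, no covariates, independent event times, and censoring only at $\tau$. Let the filtration be generated by the observed events, and fix $\theta$. A nonnegative right-continuous process that is a supermartingale for every continuous $\Lambda$ is almost surely nonincreasing under every baseline with a bounded positive hazard.*

### 4.3 Conditions for efficiency

For power calculations we use three conditions. Their constants $c,C>0$ do not depend on $n$.

- **E1.** There are $n$ nonrandom entry times, each infinite or at most $C$. The patients' covariates, treatments, event times, and censoring times form independent and identically distributed records. The filtration is generated by the observed data.
- **E2.** Censoring is independent of the event time given $W$, and exceeds $\tau$ or equals it with conditional probability at least $c$. The true parameters satisfy $\beta^*\in\mathcal B$ and $\Lambda^*(\tau)\le C$, and $\operatorname{Var}(W)\succeq c\,\mathrm{Id}$.
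- **E3.** A time $t_0$ satisfies $\nu_{t_0}((0,\tau])\ge c$, with $\nu_t$ defined below.

Put $F_n(u)=n^{-1}\#\{i:\sigma_i\le u\}$, and define

$$
S_\beta(s)=\mathbb E\{Y(s)e^{\beta^\top W}\},\qquad
Q_{s,\beta}f=\frac{\mathbb E\{Y(s)e^{\beta^\top W}f(W)\}}{S_\beta(s)},\qquad
d\nu_t(s)=F_n(t-s)S_{\beta^*}(s)\,d\Lambda^*(s).
$$

Write $Q_s=Q_{s,\beta^*}$. The measure $n\nu_t$ gives the expected number of events observed by calendar time $t$.

### 4.4 Optimal growth

Define

$$
K_t(\beta)=\int\Big\{(\beta^*-\beta)^\top Q_sW+\log\frac{S_\beta(s)}{S_{\beta^*}(s)}\Big\}\,d\nu_t(s),\qquad
k_t(\theta)=n\min_{\gamma\in\Gamma}K_t(\theta,\gamma).
$$

The integrand is the Kullback–Leibler divergence of $Q_s$ from $Q_{s,\beta}$.

**Theorem 3 (Optimal growth).** *Assume E1 to E3.*

*(a) For each $\epsilon\in(0,1)$ and all large $n$, with probability at least $1-1/n$,*

$$
\log\mathcal E_t(\theta)\ge(1-\epsilon)k_t(\theta)-C_\epsilon\log n\qquad\text{for all }t\ge t_0\text{ and }\theta\in\Theta .
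$$

*(b) For each $t\ge t_0$, every e-process $\widetilde E$ for $H_\theta$ satisfies $\mathbb E\log\widetilde E_t\le k_t(\theta)$ and*

$$
\log\widetilde E_t\le k_t(\theta)+O_{\mathbb P}\{1+k_t(\theta)^{1/2}\}.
$$

One procedure is therefore first-order optimal at all these times whenever $k_t(\theta)\gg\log n$. This includes every fixed alternative. Part (b) also bounds arbitrary level $\alpha$ sequential tests, because the indicator of rejection by time $t$, divided by $\alpha$, is an e-process.

### 4.5 The local limit at a fixed level

In this subsection and the next, the law of a record is fixed, with $\beta^*=(\theta_0,\gamma^{*\top})^\top$. We assume $F_n\to F$ at the continuity points of $F$, and we compute $\nu_t$ with $F$.

Let $J(s)=\operatorname{Cov}_{Q_s}(W)$. The risk-set regression coefficient and its residual are

$$
\mu(s)=J_{XX}(s)^{-1}J_{XA}(s),\qquad q(s,W)=A-Q_sA-\mu(s)^\top(X-Q_sX).
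$$

Define

$$
I_t^\flat=\int Q_s(q^2)\,d\nu_t(s),\qquad
G_n(t)=n^{-1/2}\sum_i\int^{t-\sigma_i}q(s,W_i)\,dM_i(s),
$$

where $M_i$ is evaluated at $(\beta^*,\Lambda^*)$.

**Theorem 4 (Local limit).** *Under E1 to E3,*

$$
\sup_{t\ge t_0}\Big|\log\mathcal E_t(\theta_0)-\log\sum_\delta\pi(\delta)\exp\{\delta G_n(t)-\delta^2I_t^\flat/2\}\Big|\to0
$$

*in probability. This also holds when the treatment coefficient is $\theta_0+a/\sqrt n$ for fixed $a$. In that case $G_n(t)$ converges weakly, as a process, to $B(I_t^\flat)+aI_t^\flat$, where $B$ is standard Brownian motion.*

A point mass $\pi$ thus gives Wald's sequential probability ratio test with information $I_t^\flat$. The minimization over $\gamma$ incurs no dimension penalty in the limit.

### 4.6 When the efficient Cox ratio is attainable

Let $\mathcal I_t=\int J\,d\nu_t$ be the Cox information matrix. Call $t$ *informative* if $\nu_t\ne0$. At such times put

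$$
m_t=\mathcal I_{t,XX}^{-1}\mathcal I_{t,XA},\qquad c_t=(1,-m_t^\top)^\top,\qquad I_t=c_t^\top\mathcal I_tc_t .
$$

Here $I_t$ is the efficient information for $\theta$. Define

$$
\mathcal U_n(t)=n^{-1/2}\sum_i\int^{t-\sigma_i}(W_i-Q_sW)\,dM_i,\qquad
L_{n,t}=\exp\{\delta c_t^\top\mathcal U_n(t)-\delta^2I_t/2\}.
$$

The benchmark $L_{n,t}$ is the usual first-order form of the profile partial likelihood ratio for $\theta_0+\delta/\sqrt n$ against $\theta_0$.

**Theorem 5 (Attainability).** *Assume E1 and E2, suppose that some time is informative, and fix $\delta\ne0$. The following statements are equivalent.*

1. *The function $\mu(s)$ is constant $\Lambda^*$-almost everywhere.*
2. *Some sequence of e-processes for $H_{\theta_0}$ satisfies $\widetilde E_{n,t}\ge\{1-o_{\mathbb P}(1)\}L_{n,t}$ at every informative $t$.*

*When they hold, $I_t^\flat=I_t$, and (4) with $\pi$ concentrated at $\delta$ is such a sequence.*

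The condition always holds without covariates. It also holds at $\theta_0=0$ in a randomized trial whose censoring survival function factors into a treatment term and a covariate term. Then $A$ and $X$ are independent under $Q_s$, so $\mu=0$.

A nonzero effect can break the condition. For a binary covariate, randomized treatment, and censoring independent of both, the odds ratio between $A$ and $X$ under $Q_s$ is

$$
\exp\{-\Lambda^*(s)(e^{\theta_0}-1)(e^{\gamma^*}-1)\},
$$

as Wang et al. (2026) observed. If $\theta_0\gamma^*\ne0$, then $\mu(s)$ starts at zero and moves away from it. The selection effect that biases their fixed-sample coefficient therefore creates an obstacle for every e-process. In general, the Pythagorean identity shows that our information loss is

$$
I_t-I_t^\flat=\int(\mu-m_t)^\top J_{XX}(\mu-m_t)\,d\nu_t .
$$

## 5. Discussion

Staggered entry does not prevent exact monitoring of a Cox coefficient. What it removes is the possibility of balancing each event against a contemporaneous risk set. Recursion (2) instead balances patients who pass the same study time on different dates. Its conservative starting value ensures that the accumulated imbalance never favors rejection.

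Validity requires model (1), a continuous baseline, and known bounds on covariates and coefficients. The optimality results additionally require independent records and exogenous entry. When $\mu$ varies, Theorem 5 rules out simultaneous local efficiency, but we do not determine the best compromise across monitoring times. We report no simulations, and the step size has not been tuned for small trials. Tied event times and fast minimization over many covariates are left for further work.

## Supplementary Materials

### Appendix A. Proofs of the exact results

Throughout the appendices, write $v_i=e^{h_i}$ and $\xi_i=v_iR_{i-1}-1$.

#### A.1 Proof of Theorem 1

Recursion (2) can be written

$$
R_i=(1-\kappa w_iv_i)R_{i-1}+(\kappa w_iv_i)v_i^{-1},\qquad 0\le\kappa w_iv_i\le1 .
$$

By induction, $e^{-H}\le R_i\le e^H$. Since $R_i-R_{i-1}=-\kappa w_i\xi_i$, every $m$ and $s$ satisfy

$$
-\sum_{i\le m}w_i(s)\xi_i(s)=\frac{R_m(s)-R_0(s)}{\kappa}\in\Big[0,\frac{e^H-e^{-H}}{\kappa}\Big]. \tag{S1}
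$$

For $j\le i$, the process $Y_j(t-\sigma_i)\mathbf 1(t>\sigma_i)$ is left-continuous. It is also adapted, because on $\{\sigma_i<t\}$ it records whether the stopping time $\sigma_j+U_j$ is at least $t-(\sigma_i-\sigma_j)$, a time no later than $t$. The process $W_j\mathbf 1(t>\sigma_i)$ is predictable as well. Hence $\xi_i(t-\sigma_i)\mathbf 1(t>\sigma_i)$ is predictable, bounded, and greater than $-1$.

The compensators are continuous and there are no common jumps. The stochastic exponential of $\sum_i\int^{t-\sigma_i}\xi_i\,dM_i$ is therefore

$$
E_t(\beta,h)\exp\Big\{-\sum_i\int^{t-\sigma_i}w_i\xi_i\,d\Lambda\Big\}.
$$

It is a nonnegative local martingale and hence a supermartingale. Entry times are ordered, so $\{i:\sigma_i+s\le t\}=\{1,\ldots,m(t,s)\}$. Exchanging the sum and integral and applying (S1) identifies this exponential with $Z_t$.

At the true $\theta$, the minimum in (4) is at most its value at the true $\gamma$. That value is bounded by a convex combination of the supermartingales $Z$. Optional stopping gives the e-process property. Ville's inequality, $\Pr(\sup_tZ_t\ge1/\alpha)\le\alpha$ for a nonnegative supermartingale starting at one, gives coverage. ∎

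#### A.2 Proof of Proposition 2

Call the process $L$. Take $t<t'$ with $t'-t$ smaller than every gap between entry times. The study-time windows $V_i=(t-\sigma_i,t'-\sigma_i]\cap(0,\tau]$ are disjoint.

Consider baseline hazards that are step functions with positive rational values and with breakpoints at rationals or endpoints of the $V_i$. This family is countable, and its laws are mutually equivalent. Thus, for almost every history up to $t$, the inequality $\mathbb E(L_{t'}\wedge K\mid\mathcal F_t)\le L_t$ holds for the whole family and every integer $K$.

Given the history, the new outcomes are independent. For a patient still to be observed, the outcome is an event time in $V_i$ or the symbol "no event". Its law depends only on the hazard on $V_i$. Let $\lambda_i$ be Lebesgue measure on $V_i$ plus a unit mass at that symbol.

A law with a bounded $\lambda_i$-density and positive mass at the symbol has a bounded hazard, which step functions approximate in $L_1$. The laws in our family are therefore dense in total variation among all laws with a $\lambda_i$-density. Because the windows are disjoint, they can be chosen separately for each $i$.

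The inequality consequently extends to every product of such laws, including the uniform law on any measurable rectangle of positive measure. So $L_{t'}\wedge K-L_t$ has a nonpositive integral over every rectangle and is nonpositive almost everywhere. Let $K\to\infty$, apply the result to rational $t,t'$, and use right-continuity. ∎

### Appendix B. Technical lemmas

Assume E1 and E2. "With high probability" means outside an event of probability at most $n^{-k}$, where $k$ is any fixed number and constants may depend on $k$. Such statements survive a union bound over polynomially many choices. Write $w_i^*=Y_ie^{\beta^{*\top}W_i}$ and $d=\|\beta-\beta^*\|$.

**Lemma B.1 (Risk-set geometry).** *Uniformly in $s$ and in bounded $\beta$, we have $c\le S_\beta\le C$ and $c\,\mathrm{Id}\preceq\operatorname{Cov}_{Q_{s,\beta}}(W)\preceq C\,\mathrm{Id}$. Moreover $K_t(\beta)\le Cd^2$, and under E3, $K_t(\beta)\ge cd^2$ for $t\ge t_0$.*

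*Proof.* Condition E2 gives $\Pr(U\ge s\mid W)\ge c$. Thus $Q_{s,\beta}$ has a density with respect to the law of $W$ that is bounded above and below. Writing a variance as a minimum over constants gives the covariance bounds, as in the coercivity lemma of Wang et al. (2026). The function $K_t$ and its gradient vanish at $\beta^*$, and its Hessian is $\int\operatorname{Cov}_{Q_{s,\beta}}(W)\,d\nu_t$. ∎

**Lemma B.2 (Monotone sums).** *Let $g_1,\ldots,g_m$, with $m\le n$, be independent random functions on an interval. Suppose each is a difference of two nondecreasing functions with values in $[0,b]$. With high probability,*

$$
\sup\Big|\sum_i(g_i-\mathbb Eg_i)\Big|\le Cb\sqrt{m\log n}.
$$

*Proof.* It suffices to treat nondecreasing $g_i$. Choose $O(m)$ points such that $\sum_i\mathbb Eg_i$ varies by at most $b$ on each open interval between consecutive points. Apply Hoeffding's inequality at these points and to the one-sided limits there. Monotonicity controls all remaining arguments. ∎

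The lemma applies to integrals of bounded functions against $N_i$ or $\Lambda^*$, viewed as functions of the upper limit.

To compare calibration with a population version, take a deterministic function $h^\circ(s,W)$ with $|h^\circ|\le H$. Define

$$
R^\circ=1/Q_{s,\beta}e^{h^\circ},\qquad \xi_i^\circ=e^{h^\circ(s,W_i)}R^\circ-1,\qquad \rho=S_{\beta^*}/S_\beta,
$$

$$
\ell_t^\circ=\sum_i\int^{t-\sigma_i}\big\{\log(1+\xi_i^\circ)\,dN_i-\rho w_i\xi_i^\circ\,d\Lambda^*\big\}.
$$

The summands are independent. Since $\mathbb E(w_i\xi_i^\circ)=0$,

$$
\mathbb E\ell_t^\circ=n\int\{Q_sh^\circ-\log Q_{s,\beta}e^{h^\circ}\}\,d\nu_t, \tag{S2}
$$

where $\nu_t$ is computed with $F_n$.

**Lemma B.3 (Cost of online calibration).** *Fix $\beta\in\mathcal B$ and a bet with bound $H\le\bar H$, and use the step size of Section 3.3. Put $D=\sum_i\int Y_i\{h_i-h^\circ(s,W_i)\}^2d\Lambda^*$. With high probability, $D\le H^2n^{2/3}$ implies*

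$$
\sup_t|\log E_t(\beta,h)-\ell_t^\circ|\le C\{Hn^{1/3}\log n+H(H+d)n^{5/6}\}.
$$

*Proof.* The case $H=0$ is trivial. Otherwise, put $r_i=R_i-R^\circ$ and $v_i^\circ=e^{h^\circ(s,W_i)}$. The quantities $|r_i|$, $|\xi_i|$, and $|\xi_i^\circ|$ are at most $CH$.

*Step 1: tracking.* Square the identity $r_i=r_{i-1}-\kappa w_i\xi_i$ and sum over $i$. At every $s$,

$$
\sum_{i\le n}w_i\xi_ir_{i-1}\le\frac{r_0^2}{2\kappa}+\frac\kappa2\sum_{i\le n}w_i^2\xi_i^2\le CH^2n^{2/3}.
$$

We also have

$$
\xi_i=\xi_i^\circ+v_ir_{i-1}+(v_i-v_i^\circ)R^\circ. \tag{S3}
$$

Insert (S3), integrate against $\Lambda^*$, and apply Young's inequality to the last term. This gives

$$
\sum_i\int w_iv_ir_{i-1}^2\,d\Lambda^*\le C(H^2n^{2/3}+D)+2\Big|\sum_i\int w_i\xi_i^\circ r_{i-1}\,d\Lambda^*\Big|.
$$

The function $r_{i-1}$ depends only on the first $i-1$ records, and $\mathbb E(w_i\xi_i^\circ)=0$. The last summands are therefore martingale differences in patient order, bounded by $CH^2$. By Azuma's inequality, their sum is at most $CH^2\sqrt{n\log n}$ in absolute value with high probability. Since $w_iv_i\ge cY_i$, a second use of (S3) yields

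$$
V:=\sum_i\int Y_i(\xi_i-\xi_i^\circ)^2\,d\Lambda^*\le CH^2n^{2/3}. \tag{S4}
$$

*Step 2: decomposition.* Let $f_i=\log(1+\xi_i)-\log(1+\xi_i^\circ)$, so that $|f_i|\le4H$. By (S1),

$$
\sup_t\Big|\sum_i\int^{t-\sigma_i}\rho w_i\xi_i\,d\Lambda^*\Big|\le CHn^{1/3}.
$$

Up to this error, $\log E_t-\ell_t^\circ$ equals

$$
\sum_i\int^{t-\sigma_i}f_i\,dM_i+\sum_i\int^{t-\sigma_i}\{w_i^*f_i-\rho w_i(\xi_i-\xi_i^\circ)\}\,d\Lambda^*. \tag{S5}
$$

*Step 3: drift.* Taylor expansion gives $f_i=(\xi_i-\xi_i^\circ)/(1+\xi_i^\circ)+O\{(\xi_i-\xi_i^\circ)^2\}$. Also

$$
|w_i^*/(1+\xi_i^\circ)-\rho w_i|\le CY_i(H+d).
$$

By Cauchy–Schwarz and (S4), the second sum in (S5) is bounded by

$$
C\{V+(H+d)\sqrt{nV}\}\le CH(H+d)n^{5/6}.
$$

*Step 4: noise.* Put $\lambda=(4Hn^{1/3})^{-1}$. For either sign, the process

$$
\exp\Big[\sum_i\int^{t-\sigma_i}\{\pm\lambda f_i\,dN_i-(e^{\pm\lambda f_i}-1)w_i^*\,d\Lambda^*\}\Big]
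$$

is a calendar-time supermartingale. Use Ville's inequality and the bound $e^u-1-u\le u^2$ for $|u|\le1$. With high probability, the first sum in (S5) is bounded uniformly in $t$ by

$$
C\lambda V+C\lambda^{-1}\log n\le CHn^{1/3}\log n .
$$

Combining the four steps proves the lemma. ∎

**Lemma B.4 (Continuity in the candidate coefficient).** *For each bet in Sections 3.2 and 3.3, $\log E_t(\beta,h)$ is $Cn^4$-Lipschitz in $\beta$, uniformly in $t$ and in the data.*

*Proof.* The ridge matrix dominates the identity. Its entries and the accompanying vector have sizes and Lipschitz constants at most $Cn$. Thus every $h_i$ is $Cn^2$-Lipschitz, and $R_0$ is $C$-Lipschitz. In (2), the coefficient of $R_{i-1}$ lies in $[0,1]$, so each step adds at most $Cn^2$ to the Lipschitz constant. Finally, $R_i$ is bounded below and there are at most $n$ factors. ∎

It follows that the bounds on $\log E_t$ below need only be proved on an $n^{-5}$-net of coefficients.

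### Appendix C. Proofs of the efficiency results

#### C.1 Proof of Theorem 3

For (a), choose $\beta'\in\mathcal G$ within $n^{-1/2}$ of $\beta^*$. Given $\beta$, apply Lemma B.3 with $h=h^\circ=(\beta'-\beta)^\top W$. Then $D=0$ and $H\le2d+2n^{-1/2}$. By (S2) and Lemma B.1,

$$
\mathbb E\ell_t^\circ=n\{K_t(\beta)-K_t(\beta')\}\ge nK_t(\beta)-C .
$$

Lemma B.2 bounds $\sup_t|\ell_t^\circ-\mathbb E\ell_t^\circ|$ by $CH\sqrt{n\log n}$. Averaging over $\mathcal G$ costs at most $C\log n$. Using Lemma B.4, we obtain with high probability, for all $\beta$ and $t$,

$$
\log E_t^G(\beta)\ge nK_t(\beta)-C\{d\sqrt{n\log n}+d^2n^{5/6}+\log n\}.
$$

For $t\ge t_0$ we have $d^2\le CK_t(\beta)$. Young's inequality then gives, for large $n$,

$$
\log E_t^G(\beta)\ge(1-\epsilon)nK_t(\beta)-C_\epsilon\log n. \tag{S6}
$$

Since $\mathcal E_t(\theta)\ge n^{-1}\min_\gamma E_t^G(\theta,\gamma)$, part (a) follows.

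For (b), let $\beta=(\theta,\gamma)$ attain the minimum in $k_t(\theta)$. Let $P_0$ have coefficient $\beta$, baseline $\rho\,d\Lambda^*$, and the true covariate, treatment, and censoring laws. Then $P_0\in H_\theta$.

Take $h^\circ=(\beta^*-\beta)^\top W$. This choice gives $\rho w_i(1+\xi_i^\circ)=w_i^*$. Hence $\ell_t^\circ$ is the log likelihood ratio of the true law against $P_0$ on $\mathcal F_t$, and

$$
\mathbb E\{\widetilde E_te^{-\ell_t^\circ}\}=\mathbb E_{P_0}\widetilde E_t\le1 .
$$

By (S2), $\mathbb E\ell_t^\circ=k_t(\theta)$. By independence, $\operatorname{Var}(\ell_t^\circ)\le Cnd^2\le Ck_t(\theta)$. Jensen's inequality gives the expectation bound. Markov's and Chebyshev's inequalities give the bound in probability. ∎

#### C.2 Proof of Theorem 4

First work under $\beta^*$. Put $\varepsilon_n=n^{-1/2}\log n$, and consider $\beta=(\theta_0,\gamma)$ with $d\le\varepsilon_n$.

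*Estimation of the projection.* The population coefficient

$$
b(s,\beta)=Q_{s,\beta}(\widetilde X\widetilde X^\top)^{-1}Q_{s,\beta}(\widetilde XA)
$$

is bounded and Lipschitz in $\beta$, uniformly in $s$, by Lemma B.1. The weighted moments in $\widehat b_i(s)$ are sums of monotone functions of $s$. Lemma B.2 therefore gives, with high probability,

$$
\sup_s\|\widehat b_i(s)-b(s,\beta)\|\le C\sqrt{\log n/i}\qquad\text{for all }i\ge C\log n .
$$

For large $n$, clipping leaves the bounded function $q=A-b(s,\beta^*)^\top\widetilde X$ unchanged. The first $C\log n$ patients each contribute a squared error of at most $C\log^2n$. Thus

$$
\sum_i\sup_s|q_i(s)-q(s,W_i)|^2\le C\log^3n .
$$

Fix $\delta$ in the support of $\pi$, and set $h^\circ=\delta n^{-1/2}q$ and $H=|\delta|\varepsilon_n$. Then $D\le Cn^{-1}\log^3n\le H^2n^{2/3}$ for large $n$. Lemma B.3 gives

$$
\sup_t|\log E_t(\beta,\delta n^{-1/2}q_\cdot)-\ell_t^\circ|\le Cn^{-1/6}\log^2n, \tag{S7}
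$$

where $q_\cdot$ denotes the fitted sequence $(q_i)$.

*Removal of the linear error.* Projection gives $Q_sq=0$ and $Q_s(qX)=0$. Therefore

$$
Q_{s,\beta}q=\frac{Q_s\{qe^{(\gamma-\gamma^*)^\top X}\}}{Q_se^{(\gamma-\gamma^*)^\top X}}=O(\varepsilon_n^2),\qquad Q_{s,\beta}(q^2)=Q_s(q^2)+O(\varepsilon_n).
$$

It follows that, uniformly in $s$,

$$
\log Q_{s,\beta}e^{h^\circ}=\frac{\delta^2Q_s(q^2)}{2n}+O(n^{-3/2}\log^2n).
$$

By (S2), $\mathbb E\ell_t^\circ\to-\delta^2I_t^\flat/2$ uniformly in $t$ and in these $\gamma$. Replacing $F_n$ by $F$ is justified by dominated convergence, since $\Lambda^*$ has no atoms. That convergence is uniform because the integrals are monotone in $t$ and have a continuous limit that is eventually constant.

Next, $\log(1+\xi_i^\circ)-h^\circ=O(n^{-1})$ and $\rho w_i\xi_i^\circ-w_i^*h^\circ=O(n^{-1}\log n)$. These are the integrands of $\ell_t^\circ-\delta G_n(t)$. Since $\mathbb EG_n(t)=0$, Lemma B.2 yields

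$$
\sup_t|\ell_t^\circ-\mathbb E\ell_t^\circ-\delta G_n(t)|\le Cn^{-1/2}\log^{3/2}n
$$

with high probability. Combine this bound with (S7) and Lemma B.4. Uniformly in $t$ and in $\|\gamma-\gamma^*\|\le\varepsilon_n$,

$$
E_t^P(\theta_0,\gamma)=\{1+o_{\mathbb P}(1)\}\Pi_t,\qquad \Pi_t=\sum_\delta\pi(\delta)e^{\delta G_n(t)-\delta^2I_t^\flat/2}. \tag{S8}
$$

*Minimization.* Doob's inequality gives $\sup_t|\log\Pi_t|=O_{\mathbb P}(1)$. For $\|\gamma-\gamma^*\|>\varepsilon_n$ and $t\ge t_0$, inequality (S6) gives

$$
n^{-1}E_t^G(\theta_0,\gamma)\ge\exp(c\log^2n-C\log n)\to\infty .
$$

Together with (S8), this bounds $\mathcal E_t(\theta_0)$ below by $\{1-o_{\mathbb P}(1)\}\Pi_t$. For the upper bound, evaluate (4) at $\gamma^*$ and use $\sup_tE_t^G(\beta^*)=O_{\mathbb P}(1)$, which follows from Theorem 1.

*Weak convergence.* The martingale central limit theorem states that martingales with uniformly vanishing jumps, whose predictable covariations converge to a continuous deterministic function, converge to a centered Gaussian process with independent increments and that covariance function (Andersen, Borgan, Gill and Keiding, 1993, Section II.5). Here the jumps are $O(n^{-1/2})$, and the covariations converge by the law of large numbers. The theorem thus applies jointly to $G_n$, $\mathcal U_n$, and $n^{-1/2}\sum_i\int^{t-\sigma_i}A_i\,dM_i$.

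The log likelihood ratio for $\theta_0+a/\sqrt n$ equals $a$ times the terminal value of the last martingale, minus half the limiting variance of that product, plus $o_{\mathbb P}(1)$. These alternatives are therefore contiguous, and the approximation to $\mathcal E_t$ persists. The limiting covariance of this log ratio with $G_n(t)$ is $a\int Q_s(qA)\,d\nu_t=aI_t^\flat$. Le Cam's third lemma gives the stated drift. ∎

#### C.3 Proof of Theorem 5

If $\mu$ is constant, then $m_t=\mu$, $I_t=I_t^\flat$, and $c_t^\top\mathcal U_n(t)=G_n(t)$. The procedure does not depend on $t_0$, so Theorem 4 applied at each informative time proves statement 2.

Conversely, assume statement 2 and take informative times $t_1<t_2$. As shown in C.2, $(\mathcal U_n(t_1),\mathcal U_n(t_2))$ converges to $(\mathcal U_1,\mathcal U_2)$. This limit is centered Gaussian, with $\operatorname{Var}(\mathcal U_j)=\mathcal I_{t_j}$ and $\mathcal U_2-\mathcal U_1$ independent of $\mathcal U_1$. Let $L_1,L_2$ be the corresponding limits of $L_{n,t_1},L_{n,t_2}$. Then $\mathbb EL_1=1$ and

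$$
\mathbb E(L_2\mid\mathcal U_1)=L_1\,\Xi(\mathcal U_1),\qquad \Xi(u)=\exp\{\delta(m_{t_1}-m_{t_2})^\top u_X+c'\},
$$

where $c'$ is a constant and $u_X$ contains the covariate coordinates of $u$.

Suppose $m_{t_1}\ne m_{t_2}$. By Lemma B.1, $\log\Xi(\mathcal U_1)$ is a nondegenerate normal variable. Define $\varsigma_n=t_2$ if $\Xi(\mathcal U_n(t_1))>1$, and $\varsigma_n=t_1$ otherwise. For the fixed true law, $\mathcal U_n(t_1)$ is a function of the data observed by $t_1$. Hence $\varsigma_n$ is a bounded stopping time. The continuous mapping theorem and Fatou's lemma give

$$
\liminf_n\mathbb E\widetilde E_{n,\varsigma_n}\ge\mathbb E\big[L_1\max\{1,\Xi(\mathcal U_1)\}\big]>1 .
$$

This contradicts the e-process property. Thus $m_t$ equals one vector $m$ at all informative times.

Put $\varphi(s)=S_{\beta^*}(s)J_{XX}(s)\{\mu(s)-m\}$. The definition of $m_t$ now gives

$$
\int F(t-s)\varphi(s)\,d\Lambda^*(s)=0\qquad\text{for all }t\ge0,
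$$

where the identity is automatic at uninformative times. Take Laplace transforms in $t$. The transform of $F$ is strictly positive, so $\int e^{-zs}\varphi(s)\,d\Lambda^*(s)=0$ for every $z>0$. Uniqueness of Laplace transforms gives $\varphi=0$ almost everywhere. Since $J_{XX}$ is invertible, $\mu=m$ almost everywhere. ∎
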